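# Effective resistance governs Bradley–Terry estimation without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an estimator for the Bradley–Terry model that attains the Cramér–Rao bound for every pair of items, on every comparison graph or hypergraph with $R\log n\to0$. Here $R$ is the largest effective resistance of the Fisher information. No spectral gap, degree balance or repetition of comparisons is needed, and the condition on $R$ is best possible. For bounded parameters and small $R\log n$, the minimax sup-norm risk of each graph is, up to constants, the expected maximum of its Gaussian free field. The maximum likelihood estimator cannot achieve this: it can diverge even when $R=O(n^{-1/4})$.

## 1. Introduction

A *design* is a finite family $\mathcal E$ of subsets of $[n]$ of size at least 2, with repetitions allowed, forming a connected hypergraph. Independently for each $A\in\mathcal E$, item $i\in A$ wins with probability $e^{\theta_i}/\sum_{l\in A}e^{\theta_l}$. If all sets are pairs, this is the Bradley–Terry model on a multigraph $G$. Bipartite $G$ gives the Rasch model. We fix an item $o$ and normalize $\theta_o=0$.

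Let $S_i$ be the number of wins of $i$, which we call its *degree*. Let $N(s)$ be the number of outcomes with degree vector $s$. Then
$$\mathbb P(S=s)\propto N(s)e^{\theta\cdot s}.\tag{1}$$
The Fisher information $L=\operatorname{Cov}(S)$ is the Laplacian of a weighted graph. The Cramér–Rao bound for $\theta_u-\theta_v$ is the effective resistance
$$R_{uv}=(e_u-e_v)^\top L^{+}(e_u-e_v).$$
Put $R=\max_{u,v}R_{uv}$. The problem is whether the accuracy $\sqrt{R_{uv}}$ can be attained on a general design as $n$ grows, and what the optimal sup-norm error is.

### Previous results

The following results concern pairwise comparisons. We state them for bounded $\theta$ and write $\lambda_2$ for the spectral gap of $L$.

- On Erdős–Rényi graphs with $np\gtrsim\log n$, the optimal sup-norm rate is due to Chen, Fan, Ma and Wang [5] and Chen, Gao and Zhang [3]. Gao, Shen and Zhang [8] proved asymptotic normality for sparse Erdős–Rényi graphs.
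- Hendrickx, Olshevsky and Saligrama [11] showed that resistance determines the minimax rate for an $\ell_2$-type loss when every edge is compared many times.
- Li, Shrotriya and Rinaldo [15] posed the sup-norm problem for general graphs and gave bounds involving $\lambda_2$ and degree ratios.
- Chen [4] bounded the pairwise error of the maximum likelihood estimator (MLE) by $O(\sqrt{R_{uv}\log n})$ plus a remainder, under an extra condition on electrical flows. Building on this, Yang, Chen, Orecchia and Ma [19] obtained the Erdős–Rényi rate for arbitrary supergraphs of $G(n,p)$. With one comparison per edge they need $np\gtrsim\log^3n$.

The strongest general guarantees that I know are two recent results.

- **Han, Luo and Xu [10].** If $\lambda_2\gg\log^2n$, the MLE has pairwise error $O(\sqrt{R_{uv}\log n}+\log^2n/\lambda_2)$. It is asymptotically normal if also $\lambda_2^2R_{uv}\gg\log^4n$.
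- **Yang and Ma [20].** If $\lambda_2\gtrsim\log n$, the MLE and Rank Centrality have sup-norm error $O(\log^{3/2}n/\sqrt{\lambda_2})$.

One always has $R\le2/\lambda_2$, and $R$ can be polynomially smaller. On the three-dimensional grid with $\ell$ comparisons per edge, $R\asymp1/\ell$ and $\lambda_2\asymp\ell n^{-2/3}$. The last two results then need $\ell\gg n^{2/3}$. Ours needs $\ell\gtrsim\log n$.

### New results

Our estimator moves one win from $u$ to $o$ and compares the numbers of outcomes:
$$\hat\theta_u=\log\frac{N(S+e_o-e_u)}{N(S)}.\tag{2}$$
It can be computed to sufficient accuracy in randomized polynomial time (Section 8). Write $\varepsilon=\hat\theta-\theta$.

The Gaussian free field of $L$ is the centered Gaussian vector $\Gamma$ with $\Gamma_o=0$ and $\mathbb E(\Gamma_u-\Gamma_v)^2=R_{uv}$. Put $\gamma(L)=\mathbb E\|\Gamma\|_\infty$, so that $c\sqrt R\le\gamma(L)\le C\sqrt{R\log n}$. Throughout, $c,C$ denote positive absolute constants, and $c_0$ is a sufficiently small one.

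**Theorem 1.** For every design and every $\theta$ with $R\log n\le c_0$, there is an event $\Omega$ with $\mathbb P(\Omega^c)\le Ce^{-c/R}$ on which $\hat\theta$ is finite, and the following hold.

(a) For all $u\ne v$ and $t>0$,
$$\mathbb P\big(\Omega,\ |\varepsilon_u-\varepsilon_v|>t\sqrt{R_{uv}}\big)\le Ce^{-ct^2}.$$

(b) $\mathbb E[\|\varepsilon\|_\infty\mathbf 1_\Omega]\le C\gamma(L)$.

(c) Along any sequence of designs, parameters and pairs $u\ne v$ with $R\log n\to0$,
$$\frac{\varepsilon_u-\varepsilon_v}{\sqrt{R_{uv}}}\Rightarrow\mathcal N(0,1).$$
Moreover $\hat R_{uv}/R_{uv}\to1$ in probability, where
$$\hat R_{uv}=\log\frac{N(S)^2}{N(S+e_u-e_v)\,N(S-e_u+e_v)}.$$

There is no bound on $\theta$ or on the sizes of the compared sets. The theorem improves the known guarantees even when there is a spectral gap. It gives error $O(\sqrt{\log n/\lambda_2})$ as soon as $\lambda_2\ge C\log n$, and efficient confidence intervals for every pair as soon as $\lambda_2\gg\log n$.

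For a multigraph $G$, let $L_G$ be its Laplacian with unit conductances, $R_G$ its largest resistance, and $\gamma_G=\gamma(L_G)$. For $\kappa>0$ define
$$\mathfrak M_\kappa(G)=\inf_{\tilde\theta}\ \sup_{\theta_o=0,\ \|\theta\|_\infty\le\kappa}\mathbb E_\theta\|\tilde\theta-\theta\|_\infty .$$

**Theorem 2.** Every connected multigraph satisfies $\mathfrak M_\kappa(G)\ge c\min(\gamma_G,\kappa)$. There is $c_\kappa>0$ such that, if $R_G\log n\le c_\kappa$, then $\mathfrak M_\kappa(G)\asymp_\kappa\gamma_G$.

By Ding, Lee and Peres [6], $\gamma_G^2$ is comparable to the random-walk cover time of $G$ divided by its number of edges.

For a star with $\ell$ comparisons per edge, $\gamma_G\asymp\sqrt{R_G\log n}$. The lower bound therefore shows that $R\log n\to0$ is the weakest condition on $R$ that guarantees uniform consistency.

**Theorem 3.** There are multigraphs with $n\to\infty$ and parameters with $\|\theta\|_\infty\le\log4$ and $R=O(n^{-1/4})$ for which, with probability tending to one, the MLE exists and has sup-norm error at least $cn^{1/4}$.

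### The idea

Our approach resembles Nandy and Bhattacharya's analysis of the hypergraph $\beta$-model [16], which builds on [3, 5]. There the degrees are sufficient statistics. Leaving out one vertex reduces each coordinate to a one-dimensional problem, whose error is a centered degree divided by a curvature. The other parameters are replaced by estimates, and the cost is controlled through the smallest eigenvalue of the Hessian.

We also reduce to one dimension, but we leave out two vertices and *condition* on the remaining degrees, as in conditional likelihood [1]. By (1), this removes all other parameters exactly. The whole difficulty moves to the curvature
$$V_{uv}=\operatorname{Var}\big(S_u\mid S_j,\ j\ne u,v\big).$$
For a Gaussian vector this would equal $1/R_{uv}$. We show that almost nothing is lost in the discrete model.

**Theorem 4.** If $R\log n\le c_0$ and $CR\log n\le\delta\le1$, then for all $u\neq v$,
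$$\mathbb P\big(V_{uv}<(1-\delta)/R_{uv}\big)\le Ce^{-c\delta^2/R}.$$

We reveal the degrees in random order, as in the Gaussian elimination of Kyng and Sachdeva [14]. Stability of the generating polynomial shows that each step is close to a Schur complement (Section 3). To control the accumulated fluctuations we use a hyperbolic-cosine energy, familiar from [7]. Under elimination it gains a term that pays for its own quadratic variation (Section 4).

## 2. Sums of Bernoulli variables

Let $K=k_0+\sum_sB_s$, where $k_0$ is an integer and the $B_s$ are independent Bernoulli$(p_s)$ variables with $0<p_s<1$. Put
$$b_s=p_s(1-p_s),\qquad m=\mathbb EK,\qquad d=\operatorname{Var}K=\sum_s b_s.$$
The support of $K$ is an interval of integers containing all integers in $[m-d,m+d]$. We use the standard bounds $\mathbb E(K-m)^4\le3d^2+d$ and
$$\mathbb Ee^{\tau(K-m)}\le e^{\tau^2d}\quad(|\tau|\le1),\qquad \mathbb P(|K-m|>x)\le2e^{-x^2/(4d)}\quad(0\le x\le2d).\tag{3}$$
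Define
$$y_k=\log\frac{\mathbb P(K=k-1)}{\mathbb P(K=k)},\qquad w_k=\frac{1+|k-m|}{d},$$
$$\nu_k(s)=\mathbb E[B_s\mid K=k+1]-\mathbb E[B_s\mid K=k].$$
Estimates of the following kind go back to Hájek [9]. From now on $d_0$ is a sufficiently large absolute constant.

**Lemma 5.** Suppose $d\ge d_0$.

1. If $|k-m|\le d/2$, then $y_k=(k-m)/d+O(1/d+w_k^2)$.
2. If $|k-m|\le d/2$, then $y_{k+1}-y_k=(1+O(w_k))/d$.
3. If $|k-m|\le d/3$, then $\nu_k(s)=(1+O(w_k))\,b_s/d$.

*Proof.* First suppose $m=k$, and let $\varphi(t)=\mathbb Ee^{it(K-m)}$. On $[-\pi,\pi]$ we have $|\varphi(t)|\le e^{-cdt^2}$. For $|t|\le1$,
$$\log\varphi(t)=-dt^2/2-i\kappa_3t^3/6+O(dt^4),\qquad|\kappa_3|\le d.$$
Use the expansion for $|t|$ below a small constant and the modulus bound elsewhere. This gives, on all of $[-\pi,\pi]$,
$$\operatorname{Re}\varphi=e^{-dt^2/2}+O\big((dt^4+d^2t^6)e^{-cdt^2}\big),\qquad \operatorname{Im}\varphi=O\big(d|t|^3e^{-cdt^2}\big).$$
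Hence the integrals of $\operatorname{Re}\varphi$, $(1-\cos t)\operatorname{Re}\varphi$ and $\sin t\operatorname{Im}\varphi$ are $\sqrt{2\pi/d}$ times $1+O(1/d)$, $1/(2d)+O(d^{-2})$ and $O(1/d)$, respectively. By Fourier inversion,
$$\frac{\mathbb P(K=k\pm1)}{\mathbb P(K=k)}=1-\frac1{2d}\pm z+O(d^{-2})\quad\text{for some }z=O(1/d).$$
So $y_k=O(1/d)$ and $y_{k+1}-y_k=1/d+O(d^{-2})$.

For general $k$, tilt the law by $e^{\tau K}$. The result is again a Bernoulli sum. Its mean and variance satisfy $m'(\tau)=d(\tau)$ and $|d'(\tau)|\le d(\tau)$. Thus $m(\tau)=k$ for some $|\tau|\le\log2$, and
$$\tau=(k-m)/d+O(w_k^2),\qquad d(\tau)=de^{O(w_k)}.$$
Tilting subtracts $\tau$ from every $y_k$, so parts 1 and 2 follow.

For part 3, let $\sigma(x)=1/(1+e^{-x})$, and define $y'_k$ from $K-B_s$ in place of $K$. Then
$$\mathbb E[B_s\mid K=k]=\sigma(\operatorname{logit}p_s+y'_k).$$
Parts 1 and 2 give $y'_k=O(w_k)$ and $y'_{k+1}-y'_k=(1+O(w_k))/d$. Since $\sigma'(\operatorname{logit}p_s+y)=b_se^{O(|y|)}$, the mean value theorem finishes the proof. ∎

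## 3. Conditioning on one degree

A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane $\mathbb H$. Differentiating a stable polynomial, or setting a variable to a real value, gives a stable polynomial or zero [18]. Factoring in one variable shows that a stable $\Phi$ satisfies
$$\operatorname{Im}(\partial_i\Phi/\Phi)\le0\quad\text{when all variables lie in }\mathbb H.\tag{4}$$

Call a finitely supported random vector $S\in\mathbb Z_{\ge0}^W$ *homogeneous stable* if $\Phi(x)=\mathbb E\prod_ix_i^{S_i}$ is homogeneous and stable. This is the strong Rayleigh property of [2]. Our degree vector is homogeneous stable, because its generating polynomial is proportional to $\prod_{A\in\mathcal E}\sum_{i\in A}e^{\theta_i}x_i$.

In this section $S$ is any homogeneous stable vector. Fix $j\in W$ and put $K=S_j$. Write $\Phi=\sum_kx_j^k\Phi_k$. Each nonzero $\Phi_k$ is stable, so conditioning on $K=k$ gives a homogeneous stable vector on $W\setminus\{j\}$. Also $\mathbb Ex^K$ has only real roots, so $K$ is distributed as a Bernoulli sum. We use the notation of Section 2 for it.

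**Lemma 6.** There are numbers $\alpha_{is}\ge0$ with $\sum_{i\ne j}\alpha_{is}=1$ such that, for $i\ne j$,
$$\mathbb E[S_i\mid K=k]=\mathrm{const}_i-\sum_s\alpha_{is}\,\mathbb E[B_s\mid K=k].\tag{5}$$
In particular, $c_{ij}:=-\operatorname{Cov}(S_i,S_j)=\sum_s\alpha_{is}b_s\ge0$.

*Proof.* Consider the real rational function $\psi_i(x)=\mathbb E[S_ix^K]/\mathbb Ex^K$. By (4) and continuity, $\operatorname{Im}\psi_i\le0$ on $\mathbb H$. So its poles are simple and have positive residues. It is bounded on $(0,\infty)$, so it has no pole at $0$ or $\infty$. Therefore
$$\psi_i(x)=\mathrm{const}_i-\sum_s\alpha_{is}\frac{p_sx}{1-p_s+p_sx},\qquad\alpha_{is}\ge0,$$
where each coefficient is split equally among indices with the same $p_s$. The fraction equals $\mathbb E[B_sx^K]/\mathbb Ex^K$, so comparing coefficients gives (5).

By homogeneity, $\sum_{i\neq j}\psi_i=\mathrm{const}-\mathbb E[Kx^K]/\mathbb Ex^K$. Comparing residues gives $\sum_i\alpha_{is}=1$. ∎

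Thus the covariance $L$ of any homogeneous stable vector is a Laplacian, with conductances $c_{il}$, and $d=L_{jj}=\sum_{i\ne j}c_{ij}$. For a symmetric matrix $M$, write $M(a,b)=a^\top Mb$ and $M(a)=M(a,a)$. Let $L^{(k)}$ be the covariance of $(S_i)_{i\ne j}$ given $K=k$.

**Lemma 7.** If $k$ and $k+1$ are in the support of $K$, then for every real vector $a$,
$$|L^{(k+1)}(a)-L^{(k)}(a)|\le\sum_{i\ne j}\pi_k(i)a_i^2,$$
where $\pi_k(i)=\mathbb E[S_i\mid K=k]-\mathbb E[S_i\mid K=k+1]$.

*Proof.* The function $r=\Phi_k/\Phi_{k+1}$ is homogeneous of degree one. Apply (4) to $\partial_j^k\Phi$ and let $x_j\to0$. This shows that $\operatorname{Im}r\ge0$ when all variables lie in $\mathbb H$.

So $t\mapsto r(t\mathbf 1+a)$ is a real rational function with nonnegative imaginary part on $\mathbb H$. It therefore has the form $At+B-\sum_l\rho_l/(t-t_l)$ with $\rho_l\ge0$. By homogeneity it also equals $t\,r(\mathbf 1+a/t)$. Comparing coefficients of $1/t$ at infinity gives $a^\top\nabla^2r(\mathbf 1)a\le0$.

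The function $h(z)=\log r(e^z)$ has gradient $\pi_k$ and Hessian $L^{(k)}-L^{(k+1)}$ at $0$. By the chain rule,
$$a^\top\nabla^2h(0)a=\frac{a^\top\nabla^2r(\mathbf 1)a}{r(\mathbf 1)}+\sum_i\pi_k(i)a_i^2-(\pi_k\cdot a)^2\le\sum_i\pi_k(i)a_i^2 .$$
The function $1/r(1/x)$ is also homogeneous of degree one with nonnegative imaginary part. Using it replaces $h(z)$ by $-h(-z)$, which gives the opposite inequality. ∎

For $a\in\mathbb R^{W\setminus\{j\}}$ put
$$Q(a)=\min_y\sum_ic_{ij}(a_i-y)^2=\sum_{i<l}\frac{c_{ij}c_{lj}}d(a_i-a_l)^2 .$$
The Schur complement of $L$ is the Laplacian
$$L'(a)=Q(a)+\sum_{i<l;\ i,l\ne j}c_{il}(a_i-a_l)^2.$$
Put $\Delta_k=L^{(k)}-L'$.

**Proposition 8.** Suppose $d\ge d_0$, and let $\omega_k=C_1(\sqrt d+|k-m|)/d$ for a suitable absolute constant $C_1$. There is a set $I$ with $\mathbb P(K\notin I)\le2e^{-cd}$ such that $\omega_k\le1/32$ on $I$ and, for all $a$,
$$|\Delta_k(a)|\le\omega_kQ(a)\quad(k\in I),\qquad \big|\mathbb E[\Delta_K(a)\mathbf 1_{K\in I}]\big|\le CQ(a)/d .$$

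*Proof.* Adding a constant to $a$ changes none of these forms, so assume $\sum_ic_{ij}a_i=0$. We write $Q$ and $\Delta_k$ for $Q(a)$ and $\Delta_k(a)$. Put $\beta_s=\sum_i\alpha_{is}a_i$ and $A_s=\sum_i\alpha_{is}a_i^2$. By Lemma 6,
$$\sum_sb_s\beta_s=0,\qquad\sum_sb_s\beta_s^2\le\sum_sb_sA_s=Q.\tag{6}$$
Let $J=\{k\in\mathbb Z:|k-m|\le d/4\}$.

*Step 1: the mean.* Let $Y=\sum_s\beta_s(B_s-p_s)$ and $g(k)=\mathbb E[Y\mid K=k]$. By our normalization, $\operatorname{Var}(\sum_{i\ne j}a_iS_i)=L'(a)$. So (5) and the law of total variance give
$$\mathbb E\Delta_K=-\mathbb Eg(K)^2.$$

Expanding in cumulants and using (6), we get $\mathbb E[Y^2(K-m)^2]\le(d+1)Q$. Hence
$$\mathbb E[g(K)^2\mathbf 1_{K\notin J}]\le\mathbb E[Y^2\mathbf 1_{K\notin J}]\le CQ/d.\tag{7}$$
For $k\in J$, Lemma 5(3) and (6) give
$$|g(k+1)-g(k)|=\Big|\sum_s\beta_s\nu_k(s)\Big|\le\frac{Cw_k}{d}\sum_sb_s|\beta_s|\le Cw_k\sqrt{Q/d}.$$
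Let $k_*$ be an integer nearest to $m$. Summing these increments and using the fourth moment of $K$,
$$\mathbb E[(g(K)-g(k_*))^2\mathbf 1_{K\in J}]\le CQd^{-3}\,\mathbb E(1+|K-m|)^4\le CQ/d.\tag{8}$$
Since $\mathbb Eg(K)=0$ and $\mathbb P(K\in J)\ge1/2$, (7) and (8) imply $|g(k_*)|\le C\sqrt{Q/d}$. Therefore $|\mathbb E\Delta_K|\le CQ/d$.

*Step 2: the tails.* Let $D_k=\sum_sA_s\nu_k(s)$. By (5) and Lemma 7, $|\Delta_{k+1}-\Delta_k|\le D_k$. Put $T_k=\mathbb E[(K-m)\mathbf 1_{K>k}]\ge0$. Summation by parts gives
$$\sum_kT_kD_k=\operatorname{Cov}\Big(\sum_sA_sB_s,\,K\Big)=Q.$$
For $k\ge\max J$ we have $T_k\ge\frac d4\mathbb P(K>k)$. For $k<\min J$ we have $T_k\ge\frac d4\mathbb P(K\le k)$. Let $\bar K$ be the point of $J$ nearest to $K$. Then
$$\mathbb E|\Delta_K-\Delta_{\bar K}|\le\sum_{k\ge\max J}\mathbb P(K>k)D_k+\sum_{k<\min J}\mathbb P(K\le k)D_k\le\frac{4Q}d .$$
With Step 1, this gives $|\mathbb E\Delta_{\bar K}|\le CQ/d$.

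*Step 3: conclusion.* On $J$, Lemma 5(3) gives $D_k\le CQ/d$. Hence for $k\in J$,
$$|\Delta_k|\le|\mathbb E\Delta_{\bar K}|+\frac{CQ}d\,\mathbb E|k-\bar K|\le\omega_kQ$$
if $C_1$ is large enough. Let $I=\{k\in J:\omega_k\le1/32\}$. For large $d_0$, this set contains all integers within $cd$ of $m$, so (3) gives the bound on $\mathbb P(K\notin I)$. Finally,
$$\mathbb E[\Delta_K\mathbf 1_{K\in I}]=\mathbb E\Delta_{\bar K}-\mathbb E[\Delta_{\bar K}\mathbf 1_{K\notin I}]=O(Q/d)+O(Qe^{-cd}).\qquad∎$$

## 4. Conditioning on all degrees but two

For a symmetric matrix $M$, put $F_M(f)=-M(e^f,e^{-f})$. This is linear in $M$ and is unchanged when a constant is added to $f$. For a Laplacian,
$$F_L(f)=\sum_{i<l}c_{il}\big(2\cosh(f_i-f_l)-2\big)\ge L(f).$$
Fix vertices $w\ne v$ and a number $\zeta\in(0,1]$. Define
$$\Psi(L)=\min\{F_L(f):f_w=\zeta,\ f_v=0\}.$$
By truncation, there is a minimizer $f$ with values in $[0,\zeta]$. Since $(2\cosh)''\ge2$, every $f'$ with the same values at $w$ and $v$ satisfies
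$$F_L(f')\ge\Psi(L)+L(f'-f).\tag{9}$$

**Lemma 9.** In the setting of Proposition 8, suppose $j\notin\{w,v\}$. Let $f$ be a minimizer as above, and let $q=Q(f)$, with $f$ restricted to $W\setminus\{j\}$. There is an absolute constant $\lambda_*>0$ such that for $0<\lambda\le\lambda_*$,
$$\mathbb E\big[e^{-\lambda\Psi(L^{(K)})}\mathbf 1_{K\in I}\big]\le e^{-\lambda\Psi(L)}\,(1+C\lambda q/d).$$

*Proof.* Fix $k\in I$. Let $g$ be a minimizer for $\Psi(L^{(k)})$ with values in $[0,\zeta]$, and put $H=Q(g-f)$. Note that $q\le d$ and $H\le d$.

*The gain from elimination.* Let $A_\pm=d^{-1}\sum_ic_{ij}e^{\pm g_i}$. The part $Q$ of $L'$ contributes $d(A_+A_--1)$ to $F_{L'}(g)$. Extend $g$ to $j$ by the value that minimizes $F_L$. The edges at $j$ then contribute $2d(\sqrt{A_+A_-}-1)$ to $F_L(g)$. This contribution is at least $Q(g)$, because $2\cosh x-2\ge x^2$. Using (9),
$$F_{L'}(g)=F_L(g)+d\big(\sqrt{A_+A_-}-1\big)^2\ge\Psi(L)+H+\frac{Q(g)^2}{4d}.$$
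Since $q^2\le8Q(g)^2+8H^2$ and $H\le d$, we obtain
$$F_{L'}(g)\ge\Psi(L)+\frac34H+\frac{q^2}{32d}.\tag{10}$$

*The perturbation.* By polarization, Proposition 8 gives $|\Delta_k(a,b)|\le\omega_k\sqrt{Q(a)Q(b)}$. Subtract from $f$ and $g$ their averages with respect to the weights $c_{ij}/d$. They now take values in $[-1,1]$, so
$$Q(e^{\pm f})\le8q,\qquad Q(e^{\pm g})\le8Q(g),\qquad Q(e^{\pm g}-e^{\pm f})\le8H.$$
Therefore $|F_{\Delta_k}(f)|\le8\omega_kq$, and
$$\begin{aligned}|F_{\Delta_k}(g)-F_{\Delta_k}(f)|&\le|\Delta_k(e^g-e^f,e^{-g})|+|\Delta_k(e^f,e^{-g}-e^{-f})|\\&\le8\omega_k\big(H+2\sqrt{Hq}\big)\le\tfrac34H+128\,\omega_k^2q .\end{aligned}$$
Combining this with (10),
$$\Psi(L^{(k)})\ge\Psi(L)+\frac{q^2}{32d}+F_{\Delta_k}(f)-128\,\omega_k^2q.\tag{11}$$

*The exponential moment.* Let $X=(128\,\omega_K^2q-F_{\Delta_K}(f))\mathbf 1_{K\in I}$. The function $f$ does not depend on $K$. So the last bound of Proposition 8, together with $\mathbb E\omega_K^2\le C/d$, gives $\mathbb EX\le Cq/d$. Also
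$$|\lambda X|\le\tau\xi,\qquad\text{where }\ \xi=1+\frac{|K-m|}{\sqrt d},\quad\tau=\frac{12C_1\lambda q}{\sqrt d}.$$
If $\lambda_*$ is small then $\tau\le\sqrt d$. We apply (3) in two cases.

- If $\tau\le1$, then $\mathbb Ee^{\lambda X}\le1+\lambda\mathbb EX+\tau^2\mathbb E[\xi^2e^\xi]\le1+C\lambda q/d+C\tau^2$.
- If $\tau\ge1$, then $\mathbb Ee^{\lambda X}\le2e^{\tau+\tau^2}\le e^{3\tau^2}$.

In both cases
$$\mathbb Ee^{\lambda X}\le\exp\big(C\lambda q/d+C\lambda^2q^2/d\big).$$
For small $\lambda_*$, the second term in the exponent is at most the gain $\lambda q^2/(32d)$ from (11). The lemma follows because $q/d\le1$. ∎

**Proof of Theorem 4.** Fix $u\ne v$. Let $j_1,\dots,j_{n-2}$ be a uniformly random ordering of the other vertices, independent of $S$. Let $\mathcal F_t$ be generated by $j_1,\dots,j_t$ and their degrees, and let $W_t=[n]\setminus\{j_1,\dots,j_t\}$. Given $\mathcal F_t$, the vector $(S_i)_{i\in W_t}$ is homogeneous stable. Call its covariance $L_t$. The final Laplacian $L_{n-2}$ is a single edge of conductance $V_{uv}$.

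Since $c_0$ is small, $1/(4R)\ge d_0$. Call step $t+1$ *good* if both of the following hold.

- $(L_t)_{ii}\ge1/(4R)$ for all $i\in W_t\setminus\{v\}$.
- $S_{j_{t+1}}$ lies in the set $I$ of Proposition 8, applied to the current conditional law and the vertex $j_{t+1}$.

Let $\mathcal G_t$ be the event that steps $1,\dots,t$ are good.

*A supermartingale.* Fix $w\ne v$ and $\zeta\in(0,1]$. While $w\in W_t$, put $\Psi_t=\Psi(L_t)$. By Dirichlet's principle, $\Psi_0\ge\zeta^2/R_{wv}$.

Let $f$ be the minimizer for $\Psi_t$, and let $q_j$ be the quantity $q$ of Lemma 9 for the vertex $j$. With the conductances of $L_t$, we have $q_j\le\sum_ic_{ij}(f_i-f_j)^2$. Hence $\sum_jq_j\le2L_t(f)\le2\Psi_t$. Averaging Lemma 9 over the $n-2-t$ choices of $j_{t+1}$ gives, on $\mathcal G_t\cap\{w\in W_t\}$,
$$\mathbb E\big[e^{-\lambda\Psi_{t+1}}\mathbf 1\{\mathcal G_{t+1},\,w\in W_{t+1}\}\mid\mathcal F_t\big]\le\exp\Big(-\lambda\Psi_t\Big(1-\frac{C_2R}{n-2-t}\Big)\Big).$$
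Define $\lambda^{(n-2)}=\lambda_*$ and $\lambda^{(t)}=\lambda^{(t+1)}\big(1-C_2R/(n-2-t)\big)$. Then
$$\lambda_*(1-C_3R\log n)\le\lambda^{(t)}\le\lambda_*,$$
and $e^{-\lambda^{(t)}\Psi_t}\mathbf 1\{\mathcal G_t,\,w\in W_t\}$ is a nonnegative supermartingale. For $2C_3R\log n\le\delta\le1$, the maximal inequality gives
$$\mathbb P\big(\exists t:\ \mathcal G_t,\ w\in W_t,\ \Psi_t\le(1-\delta)\Psi_0\big)\le e^{-\lambda_*\delta\Psi_0/2}\le e^{-\lambda_*\delta\zeta^2/(2R)}.\tag{12}$$

*All steps are good.* Apply (12) with $\zeta=1$ and $\delta=1/2$ to every $w\ne v$. The test function $\mathbf 1_{\{w\}}$ shows that $\Psi_t\le2(L_t)_{ww}$. So, outside the events in (12), $\mathcal G_t$ implies $(L_t)_{ww}\ge1/(4R)$ for every $w\in W_t\setminus\{v\}$.

The first bad step can then fail only the second condition. At each step this has probability at most $2e^{-c/R}$. Since $n\le e^{c_0/R}$,
$$\mathbb P(\mathcal G_{n-2}^c)\le3ne^{-c/R}\le3e^{-c/(2R)}.$$

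*The final conductance.* Now apply (12) with $w=u$ and $\zeta^2=\delta$. Outside an event of probability $Ce^{-c\delta^2/R}$,
$$\frac{(1-\delta)\zeta^2}{R_{uv}}\le\Psi_{n-2}=(2\cosh\zeta-2)V_{uv}\le\zeta^2(1+\delta)V_{uv}.$$
Thus $V_{uv}\ge(1-2\delta)/R_{uv}$. Replacing $\delta$ by $\delta/2$ proves the theorem. ∎

## 5. Proof of Theorem 1

Write $P(s)=\mathbb P(S=s)$. For $s$ in the support, put
$$D_{uv}(s)=\log\frac{P(s+e_v-e_u)}{P(s)}.$$
By (1) and (2), $\varepsilon_v=D_{vo}(S)$. Whenever $\varepsilon_v$ is finite, we also have
$$\varepsilon_u-\varepsilon_v=D_{uv}(S+e_o-e_v).\tag{13}$$

**One pair.** Condition on the degrees outside $\{u,v\}$. Then $S_u+S_v$ is fixed, and $K=S_u$ is a Bernoulli sum with some mean $m$ and variance $V=V_{uv}$. In the notation of Section 2, $D_{uv}(S)=y_K$.

Let $\mathcal A_{uv}$ be the set of degree vectors for which $V\ge1/(2R_{uv})$ and $|K-m|\le V/2$. By Theorem 4 and (3),
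$$\mathbb P(S\notin\mathcal A_{uv})\le Ce^{-c/R}.\tag{14}$$
On $\mathcal A_{uv}$, Lemma 5(1) gives
$$D_{uv}(S)=\frac{K-m}V+O\Big(\frac1V+\frac{(K-m)^2}{V^2}\Big).\tag{15}$$
In particular $|D_{uv}(S)|\le C\sqrt{R_{uv}}\,(1+|K-m|/\sqrt V)$ there. So by (3),
$$\mathbb P\big(S\in\mathcal A_{uv},\ |D_{uv}(S)|>t\sqrt{R_{uv}}\big)\le Ce^{-ct^2}\qquad(t>0).\tag{16}$$

**Parts (a) and (b).** We have $P(S)=e^{-\varepsilon_v}P(S+e_o-e_v)$ when $\varepsilon_v$ is finite. Hence every set $\mathcal B$ satisfies
$$\mathbb P\big(|\varepsilon_v|\le1,\ S+e_o-e_v\in\mathcal B\big)\le e\,\mathbb P(S\in\mathcal B).\tag{17}$$
Let $\Omega$ be the event that $\|\varepsilon\|_\infty\le1$ and that $S+e_o-e_v\in\mathcal A_{uv}$ for all $u\ne v$. By (14) and (16), $\mathbb P(|\varepsilon_v|>1)\le Ce^{-c/R}$. Then (14) and (17) give
$$\mathbb P(\Omega^c)\le Cn^2e^{-c/R}\le Ce^{-c/(2R)}.$$
Part (a) follows from (13), (16) and (17).

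For (b) we use Talagrand's comparison theorem [17, Chapter 2]. It states that if a process $Z$ satisfies $\mathbb P(|Z_u-Z_v|>t\|\Gamma_u-\Gamma_v\|_{L^2})\le Ce^{-ct^2}$ for a centered Gaussian process $\Gamma$, then $\mathbb E\max_{u,v}|Z_u-Z_v|\le C'\,\mathbb E\max_u\Gamma_u$. By (a), it applies to $Z=\varepsilon\mathbf 1_\Omega$, which has $Z_o=0$. This proves (b).

**Part (c).** Let $x$ be the function with $x_u=1$ and $x_v=0$ that is $L$-harmonic elsewhere. The law of total variance gives
$$\mathbb EV\le\operatorname{Var}(x\cdot S)=1/R_{uv}.$$
Together with Theorem 4, this shows that $VR_{uv}\to1$ in probability. In particular $V\to\infty$.

The Berry–Esseen theorem, applied conditionally, gives $(K-m)/\sqrt V\Rightarrow\mathcal N(0,1)$. By (14) and (15), $D_{uv}(S)/\sqrt{R_{uv}}\Rightarrow\mathcal N(0,1)$.

The total variation distance between the laws of $S$ and $S+e_o-e_v$ equals $\mathbb E(1-e^{\varepsilon_v})_+$. This tends to zero by (a). So (13) gives the central limit theorem.

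Finally, $\hat R_{uv}=y_{K+1}-y_K$ by (1). Lemma 5(2) shows that $V\hat R_{uv}\to1$ in probability. ∎

## 6. Proof of Theorem 2

**Upper bound.** If $\|\theta\|_\infty\le\kappa$, then $L\succeq\sigma'(2\kappa)L_G$. Hence $R\le C_\kappa R_G$ and $\gamma(L)\le C_\kappa\gamma_G$. Clip each coordinate of $\hat\theta$ to $[-\kappa,\kappa]$. By Theorem 1, the risk is at most $C\gamma(L)+C\kappa e^{-c/R}$. This is at most $C_\kappa\gamma_G$, since $e^{-c/R}\le C\sqrt R\le C\gamma(L)$.

**Lower bound.** We use Hu's inequality [12]. It states that if $X$ is a centered Gaussian vector and $\rho,g$ are convex, square-integrable functions with $\mathbb E[X\rho(X)]=0$, then $\mathbb E[\rho(X)g(X)]\ge\mathbb E\rho(X)\,\mathbb Eg(X)$.

Work in the coordinates other than $o$. Let $\Gamma$ be the free field of $L_G$, and take the prior $\theta=\tau\Gamma$ with $0<\tau\le1$. The Hessian of the negative log-likelihood lies between $0$ and $L_G/4$. So the Hessian of the negative log-posterior lies between $\tau^{-2}L_G$ and $\frac54\tau^{-2}L_G$.

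Let $X$ be a centered Gaussian vector with precision matrix $\frac54\tau^{-2}L_G$. Center the posterior at its mean, and let $\rho$ be its density with respect to the law of $X$. Then
$$0\preceq\nabla^2\log\rho\preceq\tfrac14\tau^{-2}L_G.$$
So $\rho$ is convex and square-integrable, and $\mathbb E[X\rho(X)]=0$.

Given an estimator $\tilde\theta$, let $b$ be the posterior mean minus $\tilde\theta$. Hu's inequality and the symmetry of $X$ give
$$\mathbb E\big[\|\theta-\tilde\theta\|_\infty\mid\text{data}\big]\ge\mathbb E_X\|X+b\|_\infty\ge\mathbb E\|X\|_\infty=\tfrac2{\sqrt5}\tau\gamma_G .$$

We may assume $\|\tilde\theta\|_\infty\le\kappa$. Parameters with $\|\theta\|_\infty>\kappa$ then contribute at most
$$2\,\mathbb E\|\theta\|_\infty^2/\kappa\le C\tau^2\gamma_G^2/\kappa$$
to the Bayes risk, by the equivalence of Gaussian moments. Taking $\tau=\min(1,c\kappa/\gamma_G)$ gives $\mathfrak M_\kappa(G)\ge\tau\gamma_G/2$. ∎

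## 7. Proof of Theorem 3

The construction uses parallel paths to reduce the variance of the MLE without reducing its bias, and then adds up the biases in series.

**The graph.** Let $\ell\to\infty$ and $M=\ell^2$. Take hubs $h_0=o,h_1,\dots,h_M$. Join each pair of consecutive hubs by a *block* of $M$ internally disjoint paths of length 3. Compare every edge $\ell$ times. Then $n\asymp\ell^4$.

Along each path let $\theta$ take the values $0,-\log2,-\log4,0$. On the three edges, the earlier vertex wins with probabilities $p=(\frac23,\frac23,\frac15)$. Put $b_i=p_i(1-p_i)$ and $\Lambda=\sum_i1/b_i=61/4$.

Each block has resistance $\Lambda/(\ell M)$, and each vertex is within resistance $\Lambda/\ell$ of a hub. So $R\le3\Lambda/\ell=O(n^{-1/4})$.

**The likelihood equations.** Write the empirical frequencies on a path as $p+\xi$. By Hoeffding's inequality, $\mathbb P(\|\xi\|_\infty>\ell^{-2/5})\le6e^{-2\ell^{1/5}}$. So with probability tending to one, $\|\xi\|_\infty\le\ell^{-2/5}$ on every path. On this event each edge has both outcomes, so the MLE exists and is unique.

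For $x\in(0,1)^3$ and $\delta\in\mathbb R$, let $t(x,\delta)$ be the unique solution of
$$\sum_{i=1}^3\operatorname{logit}(x_i+t)=\delta .$$
It is smooth and strictly increasing in $\delta$, and $t(p,0)=0$.

The likelihood equations at the two interior vertices of a path say that fitted minus empirical frequency is the same on all three edges. In block $r$ this common value is $t(p+\xi,\delta_r)$, where $\delta_r=\hat\theta^{\rm MLE}_{h_{r-1}}-\hat\theta^{\rm MLE}_{h_r}$. The equations at $h_0,h_1,\dots$ then give, in turn,
$$\sum_{\text{paths in block }r}t(p+\xi,\delta_r)=0\qquad(1\le r\le M).\tag{18}$$

**The bias.** Let $\delta_*=-1/(61\ell)$ and $t_1=-\Lambda^{-1}\sum_i\xi_i/b_i$. For $\|\xi\|_\infty\le\ell^{-2/5}$, Taylor expansion gives
$$t(p+\xi,\delta_*)=t_1+\frac{\delta_*}\Lambda-\frac1{2\Lambda}\sum_i\frac{2p_i-1}{b_i^2}(\xi_i+t_1)^2+O(\ell^{-6/5}).$$
We have $\mathbb Et_1=0$ and $\mathbb E(\xi_i+t_1)^2=(b_i-1/\Lambda)/\ell$. Moreover,
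$$\sum_i\frac{2p_i-1}{b_i^2}\Big(b_i-\frac1\Lambda\Big)=2\cdot\frac{27}4\cdot\frac{86}{549}-\frac{375}{16}\cdot\frac{144}{1525}=-\frac6{61}.$$
So the variables $t(p+\xi,\delta_*)\mathbf 1\{\|\xi\|_\infty\le\ell^{-2/5}\}$ have mean $(2+o(1))/(61\Lambda\ell)$. They are independent across paths and bounded by $C\ell^{-2/5}$. By Hoeffding's inequality, their sum over a block is positive except with probability $\exp(-c\ell^{4/5})$.

By a union bound, (18) and monotonicity in $\delta$, with probability tending to one we have $\delta_r<\delta_*$ for every $r$. Hence
$$\hat\theta^{\rm MLE}_{h_M}-\hat\theta^{\rm MLE}_{h_0}>\frac M{61\ell}=\frac\ell{61}\ge cn^{1/4},$$
while the true difference is zero. ∎

## 8. Computation and scope

Form the $0/1$ matrix with one row for each $A\in\mathcal E$ and with $s_i$ copies of the incidence column of each item $i$. Its permanent is $N(s)\prod_is_i!$. The algorithm of Jerrum, Sinclair and Vigoda [13] approximates it within a factor $1\pm|\mathcal E|^{-2}$ in polynomial time, with failure probability $e^{-|\mathcal E|}$. Since $R_{uv}\ge1/L_{uu}\ge4/|\mathcal E|$, this accuracy preserves all conclusions of Theorem 1. I do not claim that this algorithm is practical.

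The condition on $R\log n$ is sharp as a condition on $R$, but it need not be necessary for each individual graph. For graphs that violate it, Theorem 2 gives only the lower bound. Such graphs have $\gamma_G\gtrsim_\kappa(\log n)^{-1/2}$. So Theorem 2 determines the minimax risk of every graph on which that risk is below a small multiple of $(\log n)^{-1/2}$.
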